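\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The generalized cubic moment and the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Petrow and Young for the cubic moment of quadratic twists of holomorphic newforms. It covers all even weights, with polynomial dependence on the weight, and all real primitive characters, and the auxiliary level need not be square-free. Positivity reduces the moment to a value of the Bergman kernel twisted by Hecke operators, which we estimate directly as a sum over integer matrices. No Petersson formula for newforms, stationary phase, or reciprocity formula is used.
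\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cubic moments}
Write $H_\kappa^*(M)$ for the set of newforms of even weight $\kappa$, level $M$ and trivial nebentypus, scaled to have first Fourier coefficient $1$. Throughout, $\chi$ is a real primitive Dirichlet character, $q$ is its conductor, and $\tilde q$ is the product of the primes dividing $q$. The purpose of this paper is to give a simple proof of the following estimate.

\begin{mytheo}\label{thm:main}
There is an absolute constant $A$ such that for all even $\kappa\geq2$, all $r\geq1$ coprime to $q$, and all $\eps>0$,
\begin{equation}\label{eq:main}
\sum_{q'\mid\tilde q}\ \sum_{f\in H_\kappa^*(rq')}L(1/2,f\otimes\chi)^3\ll_\eps\kappa^A(qr)^{1+\eps}.
\end{equation}
\end{mytheo}

The central values are non-negative, so we may discard all terms but one.

\begin{mycoro}
If $f\in H_\kappa^*(M)$, and $p^2\nmid M$ for each prime $p\mid q$, then
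\[
L(1/2,f\otimes\chi)\ll_\eps\kappa^{A}\Big(\frac{Mq}{(M,q)}\Big)^{1/3+\eps}.
\]
\end{mycoro}

For square-free $r$, Theorem \ref{thm:main} is the main theorem of Petrow and Young \cite{PY}. The case $r=1$ with $q$ odd is due to Conrey and Iwaniec \cite{CI} for $\kappa\geq12$, and to Petrow \cite{Petrow} for $\kappa\geq2$. The method of \cite{CI,PY}, continued in \cite{PY2,HPY}, is to apply Poisson summation in three variables to a sum of Kloosterman sums, and to match an oscillating factor from the resulting character sum with another found by stationary phase. For $r>1$ the oldforms have the wrong conductor, and \cite{PY} removes them with a new Petersson formula for newforms.

A second line of work proves an exact identity of Motohashi type \cite{Motohashi} between the cubic moment and a fourth moment of $GL_1$ $L$-functions. Nelson \cite{Nelson} does this over number fields with regularized periods of Eisenstein series, and obtains the Weyl bound for quadratic twists with an unspecified polynomial dependence on the form being twisted. He points out that non-negative spectral weights make both the newform formula and stationary phase unnecessary. The work closest to ours is that of Wu \cite{Wu}, which extends an argument of Bruggeman and Motohashi \cite{BM}. There a sum over $2\times2$ matrices gives the cubic moment when sorted by determinant, and the fourth moment after Mellin inversion in the four entries. Balkanova, Frolenkov and Wu \cite{BFW} deduce Weyl bounds from this by using test functions of positive type; see also \cite{WuXi}. Other identities of this kind are in \cite{Frolenkov,GHLN,Kwan}. The price of an exact identity is an analytic continuation or regularization, followed by a study of the degenerate terms that it creates (there are fifteen in \cite{Nelson}).

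We take from these works the use of positivity and the two ways of reading a sum over matrices. Our contribution is to show that for an upper bound the identity itself can be bypassed. We quote no cubic moment estimate and no lemma of \cite{PY}. The results that we do quote are listed in Section \ref{section:background}, and each has a counterpart among the inputs of \cite{PY}. The method gives only upper bounds, so it does not recover the asymptotic formula that \cite{PY} obtains when $r$ exceeds a power of $q$.

\subsection{A pointwise bound}
Put
\[
N=qr,\qquad X=q^2r,\qquad \kappa=2k.
\]
We write $P\lesssim Q$ if $|P|\ll_\eps\kappa^{O(1)}X^\eps Q$ for every $\eps>0$, where the exponent of $\kappa$ is absolute. Let $\mathcal B$ be an orthonormal basis of the whole space $S_\kappa(N)$ of cusp forms for $\Gamma_0(N)$, consisting of eigenforms of the Hecke operators $T_n$ with $(n,N)=1$. The eigenvalues $\lambda_f(n)$ are normalized so that Deligne's bound reads $|\lambda_f(n)|\leq\tau(n)$. If $f(z)=\sum a_f(m)e(mz)$, let $f_\chi(z)=\sum a_f(m)\chi(m)e(mz)$. Call a smooth function $W$ on $\mr$ \emph{admissible} if it is supported in $[1/2,2X]$ and $x^jW^{(j)}(x)\ll_j1$ for all $j\geq0$.

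\begin{myprop}\label{prop:pointwise}
If $W$ is admissible and $X^{-1/2}\leq y\leq1$, then
\[
\mathcal M(W,y):=\sum_{f\in\mathcal B}y^\kappa|f_\chi(iy)|^2\sum_{(n,N)=1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}W(n)\lesssim1.
\]
\end{myprop}

Here $|f_\chi(iy)|^2$ stands in for two of the three central values, and the sum over $n$ for the third. The first factor is non-negative and the second depends only on the Hecke eigenvalues, so oldforms cause no trouble. Conrey and Iwaniec already regarded the third central value as an amplifier, and an amplified kernel at a single point is the device of Iwaniec and Sarnak \cite{IS} for sup-norms.

Here is a sketch of the proof for $q$ prime. The quantity $\mathcal M$ is a sum over integer matrices $\smat abcd$ with $r\mid c$ and $0<ad-bc\leq2X$. The summand is a rational function of size at most $|abcd|^{-1/2}$, times a function of $ad/bc$ modulo $q$, which we expand in characters $\psi(ad)\overline\psi(bc)$. Each non-principal $\psi$ has coefficient $O(1/q)$, so the fourth moment of $L(s,\psi)$ bounds these terms. The principal character, which is the source of the polar terms in an exact identity, has coefficient $O(1/q^2)$. Estimated trivially, it contributes $X/(q^2r)=1$. We can therefore afford a sum over $n$ as long as the whole conductor, and for this reason no root number ever appears.

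\subsection{Structure of the paper}
Section \ref{section:background} states the known results that we use. Section \ref{section:kernel} gives a form of the classical kernel formula that remains valid in weight $2$. In Section \ref{section:structure} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:pointwise} and write $\mathcal M$ as a sum over matrices. Sections \ref{section:arithmetic} and \ref{section:weight} treat the two factors of the summand, and Section \ref{section:recombination} completes the proof.

\section{Background}\label{section:background}

The inner product on $S_\kappa(N)$ is $\langle f,g\rangle=\int_{\Gamma_0(N)\backslash\mh}y^{\kappa-2}f\overline g\,dx\,dy$. Let $\mathcal F$ be the set of newforms in \eqref{eq:main}, so that $|\mathcal F|\leq\dim S_\kappa(N)\lesssim N$. Distinct newforms lie in orthogonal Hecke eigenspaces, so we may assume that $\mathcal B$ contains $f/\langle f,f\rangle^{1/2}$ for each $f\in\mathcal F$. Besides Deligne's bound and the convexity bound, we use the following facts.

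\begin{enumerate}
\item[(A)] \emph{Twists} \cite[\S\S3--4]{AL}. For $f\in\mathcal B$ there is a newform $f^*$ of weight $\kappa$, trivial nebentypus and level dividing $X$, with $\lambda_{f^*}(n)=\lambda_f(n)\chi(n)$ for $(n,N)=1$. For $f\in\mathcal F$, the form $f_\chi=f\otimes\chi$ is itself a newform, of level $X$.

\item[(B)] \emph{Non-negativity} \cite{Waldspurger,Guo}. Every newform $f^*$ of trivial nebentypus satisfies $L(1/2,f^*)\geq0$.

\item[(C)] \emph{Norms.} For $f\in\mathcal F$ we have $\langle f,f\rangle\lesssim(4\pi)^{-\kappa}\Gamma(\kappa)N$. This is the Rankin--Selberg formula together with the standard upper bound for $L(1,\operatorname{sym}^2f)$; see \cite[\S5.12]{IK}, or \cite[Lemma 2.5]{ILS} for square-free level.

\item[(D)] \emph{The Petersson formula} \cite[Proposition 14.5]{IK}. For even $\kappa\geq2$,
\begin{multline*}
\sum_{f\in\mathcal B}a_f(m_1)\overline{a_f(m_2)}=\frac{(4\pi\sqrt{m_1m_2})^{\kappa-1}}{\Gamma(\kappa-1)}\\
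\times\Big(\delta_{m_1=m_2}+2\pi i^{\kappa}\sum_{c>0,\ N\mid c}\frac{S(m_1,m_2;c)}cJ_{\kappa-1}\Big(\frac{4\pi\sqrt{m_1m_2}}c\Big)\Big).
\end{multline*}
Weil's bound is $|S(m_1,m_2;c)|\leq\tau(c)(m_1,m_2,c)^{1/2}c^{1/2}$.

\item[(E)] \emph{The fourth moment} \cite[Theorem 10.1]{Montgomery}. For $m,T\geq1$,
\[
\sum_{\psi\bmod m}\int_{-T}^T|L(1/2+is,\psi)|^4\,ds\ll_\eps(mT)^{1+\eps}.
\]
(The reference treats primitive characters, and the general case follows by summing over conductors.)

\item[(F)] \emph{A complete character sum} \cite[\S\S13--14]{CI}. Let $\chi_p$ be the Legendre symbol modulo an odd prime $p$. Uniformly for non-principal $\psi$ modulo $p$,
\[
g(\chi_p,\psi):=\sum_{x_1,x_2\bmod p}\chi_p\big(x_1x_2(x_1+1)(x_2+1)\big)\psi(x_1x_2-1)\ll p.
\]
This is a case of the Riemann hypothesis over finite fields. Xi \cite{Xi} gives a short deduction from Katz's bound for hypergeometric sums.
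\end{enumerate}

We also need the inequality $x^je^{-x}\leq j!$ for $x\geq0$, and the Lipschitz formula
\begin{equation}\label{eq:lipschitz}
\sum_{l\in\mz}(z+l)^{-j}=\frac{(-2\pi i)^j}{\Gamma(j)}\sum_{m\geq1}m^{j-1}e(mz)\qquad(z\in\mh,\ j\geq2).
\end{equation}
Fix a smooth even function $V:\mr\to[0,1]$ with $V(x)=1$ for $|x|\leq1$ and $V(x)=0$ for $|x|\geq2$. Put $U(x)=1-V(2x)$, so that $U(x)=0$ for $|x|\leq1/2$ and $U(x)=1$ for $|x|\geq1$.

\section{An approximate kernel formula}\label{section:kernel}

For $\kappa\geq4$ the kernel of $T_n$ on $S_\kappa(N)$ is a well-known absolutely convergent sum over matrices. To include $\kappa=2$ we truncate that sum. This is the only place where Kloosterman sums or Bessel functions occur. The calculation is classical; compare \cite{Zagier}.

\begin{mylemma}\label{lemma:kernel}
Let $(n,N)=1$, $Y\geq1$, and $\imag z=\imag w=y>0$. Then
\begin{multline*}
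y^\kappa\sum_{f\in\mathcal B}\lambda_f(n)f(z)\overline{f(w)}=\frac{\kappa-1}{8\pi}\,n^{\frac{\kappa-1}2}\sum_{\substack{ad-bc=n\\N\mid c}}V\Big(\frac cY\Big)\Big(\frac{2iy}{az+b-\overline w(cz+d)}\Big)^\kappa\\
+O\big(\kappa^{O(1)}n^5y^{-6}Y^{-1/3}\big),
\end{multline*}
and the sum converges absolutely.
\end{mylemma}

\begin{proof}
For $\lambda>0$ and $z_1,z_2\in\mh$ we have
\begin{multline}\label{eq:lipschitz2}
\sum_{l_1,l_2\in\mz}\big((z_1+l_1)(z_2+l_2)-\lambda\big)^{-\kappa}\\
=\frac{(2\pi)^{\kappa+1}}{\Gamma(\kappa)}\sum_{m_1,m_2\geq1}\Big(\frac{m_1m_2}\lambda\Big)^{\frac{\kappa-1}2}J_{\kappa-1}\big(4\pi\sqrt{\lambda m_1m_2}\big)e(m_1z_1+m_2z_2).
\end{multline}
Indeed, a product of two points of $\mh$ is never positive, so both sides converge absolutely and are holomorphic on $\mh^2$. When $\imag z_1\imag z_2>\lambda$, expand the left side in powers of $\lambda$ and apply \eqref{eq:lipschitz} in $l_1$ and in $l_2$. The result is the right side, with $J_{\kappa-1}$ written as its power series.

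For $c\in\mz$ and arbitrary $z,w\in\mh$, put
\[
B_c(z,w)=\frac{\kappa-1}{8\pi}\sum_{a,b,d:\ ad-bc=1}\Big(\frac{2i}{az+b-\overline w(cz+d)}\Big)^\kappa.
\]
Multiply (D) by $e(m_1z-m_2\overline w)$ and sum over $m_1,m_2$. By \eqref{eq:lipschitz}, the diagonal gives $B_0$. For $c>0$ we have
\[
az+b-\overline w(cz+d)=c\big((z+d/c)(a/c-\overline w)-c^{-2}\big).
\]
Splitting $a$ and $d$ into classes modulo $c$ and using \eqref{eq:lipschitz2}, we see that the terms of modulus $c$ give $2B_c=B_c+B_{-c}$. We bound these terms absolutely, using Weil's bound, $|J_{\kappa-1}(x)|\leq x$, and
\[
\sum_{m\geq1}m(my)^ke^{-2\pi my}\ll(2\pi)^{-k}(k+3)!\,y^{-3}.
\]
Since $4^k(k+3)!^2/\Gamma(2k-1)\ll\kappa^{O(1)}$, this justifies the interchange of summation and shows that
\begin{equation}\label{eq:Bc}
\sum_{f\in\mathcal B}f(z)\overline{f(w)}=\sum_{N\mid c}B_c(z,w),\qquad B_c(z,w)\ll\frac{\kappa^{O(1)}|c|^{-4/3}}{(\imag z\imag w)^{k+3}}\quad(c\neq0).
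\end{equation}

Now $T_nf(z)=n^{-1/2}\sum_\sigma(\alpha/\delta)^kf(\sigma z)$, where $\sigma=\smat\alpha\beta0\delta$ runs over the at most $n^2$ matrices with $\alpha\delta=n$ and $0\leq\beta<\delta$. Apply \eqref{eq:Bc} at $(\sigma z,w)$, where $\imag\sigma z=\alpha y/\delta\geq y/n$, and insert the factor $V(c\alpha/Y)$. This alters only terms with $|c|\geq Y/n$. After multiplying by $y^\kappa$, the total error is therefore
\[
\ll\kappa^{O(1)}n^{3/2}(n/y^2)^3(Y/n)^{-1/3}.
\]
Finally, each integer matrix of determinant $n$ whose lower left entry is divisible by $N$ is uniquely $\smat abcd\sigma$ with $\smat abcd\in\Gamma_0(N)$, and that entry is $c\alpha$. Combining the two sums gives the stated main term.
\end{proof}

\section{Initial structural steps}\label{section:structure}

\subsection{Positivity}

\begin{mylemma}
Theorem \ref{thm:main} follows from Proposition \ref{prop:pointwise}.
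\end{mylemma}

\begin{proof}
For $f\in\mathcal B$, with $f^*$ as in (A), let
\[
D_f(s)=\sum_{(n,N)=1}\frac{\lambda_f(n)\chi(n)}{n^s}=L(s,f^*)\prod_{p\mid N}(1-\alpha_pp^{-s})(1-\beta_pp^{-s}).
\]
Each factor in the product is real for real $s$, and $|\alpha_p|,|\beta_p|\leq1$. Hence (B) gives $D_f(1/2)\geq0$ and $L(1/2,f^*)\lesssim D_f(1/2)$. On the line $\real s=0$, the convexity bound gives $D_f(s)\lesssim X^{1/2}(1+|s|)^2$. The Mellin transform $\widetilde V(s)$ decays rapidly on vertical lines, and its only pole is a simple one at $0$, of residue $1$. Moving the contour to $\real s=-1/2$, we find
\[
\sum_{(n,N)=1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}V\Big(\frac nX\Big)-D_f(1/2)=\frac1{2\pi i}\int_{(-1/2)}D_f(1/2+s)X^s\widetilde V(s)\,ds\lesssim1.
\]
The functions $W_1(x)=U(x)V(x/X)$ and $W_0(x)=U(x)V(x)$, set equal to zero for $x<0$, are admissible, and $W_0$ selects $n=1$. Thus for $X^{-1/2}\leq y\leq1$,
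\[
\sum_{f\in\mathcal B}y^\kappa|f_\chi(iy)|^2D_f(1/2)\lesssim|\mathcal M(W_1,y)|+\mathcal M(W_0,y)\lesssim1.
\]
All terms on the left are non-negative, so we may keep only those that come from $\mathcal F$. For $f\in\mathcal F$ put $L_f=L(1/2,f\otimes\chi)$ and
\[
P_f(y)=\frac{(2\pi y)^k}{\Gamma(k)}f_\chi(iy)=\sum_{m\geq1}\frac{\lambda_f(m)\chi(m)}{\sqrt m}\,\frac{(2\pi my)^ke^{-2\pi my}}{\Gamma(k)}.
\]
By (C) and the bound $\Gamma(2k)\ll\kappa\,4^k\Gamma(k)^2$, we obtain
\begin{equation}\label{eq:Pbound}
\sum_{f\in\mathcal F}|P_f(y)|^2L_f\lesssim N\qquad(X^{-1/2}\leq y\leq1).
\end{equation}

Hecke's integral is $L_f=\int_0^\infty P_f(y)\,dy/y$. As $f_\chi$ is a newform of level $X$, the Fricke involution gives $|P_f(1/(Xy))|=|P_f(y)|$. Also $P_f(y)\ll\kappa^3y^{-2}$, by a termwise estimate. Therefore
\[
L_f\leq2\int_{X^{-1/2}}^1|P_f(y)|\frac{dy}y+O(\kappa^3).
\]
Either $L_f\ll\kappa^3$, or the error term can be absorbed into the left side. In both cases Cauchy's inequality gives
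\[
L_f^3\lesssim1+L_f\int_{X^{-1/2}}^1|P_f(y)|^2\frac{dy}y.
\]
Summing over $\mathcal F$ and using \eqref{eq:Pbound} proves \eqref{eq:main}, because $X\leq N^2$.
\end{proof}

\subsection{A sum over matrices}
From now on $W$ and $y$ are as in Proposition \ref{prop:pointwise}. Set
\[
t=qy,\qquad C=X^{30},\qquad Z=X^{130}.
\]
For $\gamma=\smat abcd$ we always write $n=ad-bc$. Define
\[
K(\gamma)=K_q(\gamma)=\frac{\chi(n)}q\sum_{\substack{u,v\bmod q\\au-dv+cuv\equiv b\ (\mathrm{mod}\ q)}}\chi(uv)
\]
and, for $n>0$,
\[
G(\gamma)=\frac4{\rho^2}\Big(\frac{4n}{\rho^2}\Big)^{k-1},\qquad\rho=a+d+i(ct-b/t).
\]
Note that
\begin{equation}\label{eq:Gbound}
|\rho|^2=a^2+(b/t)^2+(ct)^2+d^2+2n\geq4n,\qquad\text{so}\qquad|G(\gamma)|\leq4|\rho|^{-2}.
\end{equation}

\begin{mylemma}\label{lemma:matrices}
We have $\mathcal M(W,y)=\frac{\kappa-1}{8\pi}\mathcal S+O(\kappa^{O(1)})$, where
\[
\mathcal S=\sum_{\substack{\gamma\in M_2(\mz)\\r\mid c,\ (ad,r)=1}}K(\gamma)G(\gamma)W(n)V(c/C).
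\]
\end{mylemma}

\begin{proof}
Expressing the primitive character $\chi$ through Gauss sums gives
\[
|f_\chi(iy)|^2=\frac1q\sum_{0\leq u,v<q}\chi(uv)f(z)\overline{f(w)},\qquad z=\frac{u+it}q,\quad w=\frac{v+it}q.
\]
Apply Lemma \ref{lemma:kernel} with $Y=qC$. Summed over $u$, $v$ and $n$, the errors are $\ll\kappa^{O(1)}X^9C^{-1/3}$. Write the matrices in that lemma as $\smat{a_0}{b_0}{qc}{d_0}$ with $r\mid c$, and change variables by
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&-v\\0&1\end{pmatrix}\begin{pmatrix}a_0&qb_0\\c&d_0\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}.
\]
The determinant is unchanged, and $b=qb_0+au-dv+cuv$. So for fixed $u,v$ the new matrices are exactly those with $r\mid c$ that satisfy the congruence in the definition of $K$. Moreover,
\[
q\big(a_0z+b_0-\overline w(qcz+d_0)\big)=b-ct^2+it(a+d)=it\rho,
\]
so the $\kappa$-th power in Lemma \ref{lemma:kernel} is $(2/\rho)^\kappa$. The condition $(n,q)=1$ is enforced by $\chi(n)$, and $(n,r)=1$ is equivalent to $(ad,r)=1$.
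\end{proof}

It remains to show that $\mathcal S\lesssim1$.

\section{Arithmetic part}\label{section:arithmetic}

We say that the entries $a$ and $d$ are \emph{opposite}, and likewise $b$ and $c$. Dirichlet characters are taken to vanish at non-integers.

\begin{myprop}\label{prop:K}
If an entry of $\gamma$ is zero and $x$ is the opposite entry, then
\begin{equation}\label{eq:Kzero}
K(\gamma)\ll(x,q)/q.
\end{equation}
In general $K=K^\flat+K^\sharp$, where
\begin{equation}\label{eq:Kflat}
K^\flat(\gamma)\lesssim q^{-2}(ad,q^2)(bc,q^2),
\end{equation}
and where $\mathbf 1_{r\mid c}\mathbf 1_{(ad,r)=1}K^\sharp(\gamma)$ is a linear combination, with coefficients of total absolute value $\lesssim1$, of functions
\begin{equation}\label{eq:Ksharp}
\frac1m\ \sumstar_{\psi\bmod m}\theta(\psi)\,\psi_1(a/\ell_1)\psi_2(b/\ell_2)\psi_3(c/\ell_3)\psi_4(d/\ell_4).
\end{equation}
Here $m>1$ is an odd divisor of $q$, the sum is over primitive characters, $|\theta(\psi)|\leq1$, and $(\psi_1,\psi_2,\psi_3,\psi_4)=(\psi\xi_1,\overline\psi\xi_2,\overline\psi\xi_3,\psi\xi_4)$. The $\ell_j$ are positive integers and the $\xi_j$ are characters of modulus dividing $8$, all independent of $\psi$. In particular, no $\psi_j$ is principal.
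\end{myprop}

\begin{proof}
Write $q=q_eq_o$, with $q_e\in\{1,4,8\}$ and $q_o$ odd and square-free. By the Chinese remainder theorem, $K_q=K_{q_e}\prod_{p\mid q_o}K_p$. About $K_{q_e}$ we need only that it is bounded and has period $q_e$ in each entry. Let $p\mid q_o$, and work in $\mathbb F_p$.

Suppose first that $abcd=0$. If $ad=bc=0$, then $K_p=0$. Otherwise $n\neq0$. According as $c$, $b$, $a$ or $d$ vanishes, the equation for $u,v\neq0$ reads
\[
au-dv=b,\qquad d/u-a/v=c,\qquad cu-b/v=d,\qquad\text{or}\qquad b/u-cv=a.
\]
Taking the two terms on the left as new variables, we find
\begin{equation}\label{eq:ramanujan}
K_p(\gamma)=\pm\frac1p\sum_{u'-v'=x}\chi_p(u'v')=\pm\Big(\mathbf 1_{x=0}-\frac1p\Big),
\end{equation}
where $x$ is opposite to the vanishing entry. The sign is $1$ if $bc=0$ and $\chi_p(-1)$ if $ad=0$. This proves \eqref{eq:Kzero}.

Suppose next that $abcd\neq0$, and substitute $u=b/(a(1+x_1))$ and $v=-b/(d(1+x_2))$. The equation becomes $1-x_1x_2=bc/(ad)$, and then
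\[
\chi_p(nuv)=\chi_p\big(-x_1x_2(1+x_1)(1+x_2)\big).
\]
Detecting the equation with multiplicative characters gives
\begin{equation}\label{eq:Kp}
K_p(\gamma)=\frac1{p(p-1)}\sum_{\psi\bmod p}(\chi_p\psi)(-1)\,g(\chi_p,\psi)\,\psi(ad)\overline\psi(bc).
\end{equation}
For the principal character $\psi_0$, subtracting the terms with $x_1x_2=1$ from the full sum gives
\[
g(\chi_p,\psi_0)=\Big(\sum_x\chi_p(x(x+1))\Big)^2-\sum_{x\neq-1}\chi_p(x)=1+\chi_p(-1).
\]

For any integer matrix $\gamma$, let $K_p^\sharp(\gamma)$ be the sum of the terms with $\psi\neq\psi_0$ on the right of \eqref{eq:Kp}. It vanishes if $p\mid abcd$. Put $K_p^\flat=K_p-K_p^\sharp$. We have shown that $K_p^\flat(\gamma)$ depends only on which entries of $\gamma$ are divisible by $p$, and that
\[
|K_p^\flat(\gamma)|\leq3p^{-2}(abcd,p^2).
\]
Hence $K^\flat:=K_{q_e}\prod_{p\mid q_o}K_p^\flat$ satisfies \eqref{eq:Kflat}. What remains of $K$ is
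\[
K^\sharp=\sum_{1<m\mid q_o}\Big(\prod_{p\mid m}K_p^\sharp\Big)K_{q_e}\prod_{p\mid q_o/m}K_p^\flat.
\]
By (F), the product over $p\mid m$ has the form $m^{-1}\sum_\psi^*\theta(\psi)\psi(ad)\overline\psi(bc)$ with $\theta(\psi)\lesssim1$. Each $K_p^\flat$ is a combination, with bounded coefficients, of the sixteen products of the functions $\mathbf 1_{p\mid a},\dots,\mathbf 1_{p\mid d}$. M\"obius inversion similarly replaces $(a,r)=(d,r)=1$ by divisibility conditions. Finally, the indicator function of a class $x\equiv x_0\pmod{q_e}$ with $(x_0,q_e)=\ell$ is a bounded combination of the functions $\xi(x/\ell)$, with $\xi$ modulo $q_e/\ell$. Multiplying out, and absorbing the values of the characters at the $\ell_j$ into $\theta$, we arrive at \eqref{eq:Ksharp}.
\end{proof}

\section{Weight functions}\label{section:weight}

Define the cutoff
\[
\Omega(\gamma)=V(a/Z)V(b/Z)V(c/C)V(d/Z)\,U(a)U(b)U(c)U(d).
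\]
Fix the signs of $a,b,c,d$. On the corresponding orthant of $\mr^4$ the function
\[
F(\gamma)=|abcd|^{1/2}G(\gamma)\Omega(\gamma)W(n)
\]
is smooth and compactly supported. For $\mathbf s\in\mr^4$ let
\[
\widehat F(\mathbf s)=\int F(\gamma)\,|a|^{is_1}|b|^{is_2}|c|^{is_3}|d|^{is_4}\,d^\times\gamma,
\]
where $d^\times\gamma$ is Lebesgue measure on the orthant divided by $|abcd|$. Write $\langle s\rangle=1+|s|$.

\begin{mylemma}\label{lemma:weight}
For $0<\eta\leq1/2$ we have
\[
\widehat F(\mathbf s)\lesssim Z^{4\eta}\langle s_1\rangle^{-1-\eta}\langle s_1+s_2\rangle^{-3}\langle s_1+s_3\rangle^{-3}\langle s_1-s_4\rangle^{-3}.
\]
\end{mylemma}

\begin{proof}
Let $D_a=a\,\partial/\partial a$, and define $D_b,D_c,D_d$ likewise. By \eqref{eq:Gbound}, when $n>0$ any fixed product of these operators sends $\rho$ to $O(|\rho|)$, and sends $n$ and $|abcd|^{1/2}$ to $O(|\rho|^2)$. Since $|4n/\rho^2|\leq1$, a product of $j$ of them sends $H=|abcd|^{1/2}G\,\Omega$ to $O_j(\kappa^j)$.

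The operators $D_a+D_b$ and $D_a+D_c$ send $W(n)$ to $nW'(n)$, and $D_a-D_d$ annihilates it. Applying each of them at most three times to $F=H\,W(n)$ therefore gives a sum of $O(1)$ functions $F_1=H_1W_1(n)$, where $W_1$ is admissible and $H_1$ is a derivative of $H$ of the above kind and of bounded order. By integration by parts, it suffices to prove that
\begin{equation}\label{eq:F1}
\widehat{F_1}(\mathbf s)\lesssim\min\big(\langle s_1\rangle^{-1},Z^4\langle s_1\rangle^{-2}\big),
\end{equation}
because this minimum is at most $Z^{4\eta}\langle s_1\rangle^{-1-\eta}$.

On the support of $\Omega$, each entry has absolute value in $[1/2,2Z]$, an interval of multiplicative measure $\lesssim1$. Thus $\int|F_1|\,d^\times\gamma\lesssim1$. For fixed $b,c,d$ we have
\[
\int|D_aW_1(ad-bc)|\,\frac{da}{|a|}\leq\int_\mr|W_1'(x)|\,dx\lesssim1,
\]
so that also $\int|D_aF_1|\,d^\times\gamma\lesssim1$. Lastly $D_a^2W_1(n)\ll Z^4$, whence $\int|D_a^2F_1|\,d^\times\gamma\lesssim Z^4$. Integrating by parts zero, one or two times in $a$ gives \eqref{eq:F1}.
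\end{proof}

\section{Recombination}\label{section:recombination}

Let $\mathcal S_0$ be the part of $\mathcal S$ with $abcd=0$. In the other terms we may replace $V(c/C)$ by $\Omega(\gamma)$. To see this, note that they satisfy $0<|ad|\leq2X+2C|b|\leq4C|b|$. The replacement therefore affects only terms with $|b|\geq Z/(4C)$, and each choice of $n,b,c$ leaves $O(\sqrt{C|b|})$ choices of $a,d$. Trivially $|K|\leq X$, and $|G|\leq4X/b^2$ by \eqref{eq:Gbound}. So the error is
\[
\ll X^3C\sum_{b\geq Z/(4C)}\frac{\sqrt{Cb}}{b^2}\ll X^3C^2Z^{-1/2}\leq1.
\]
Consequently $\mathcal S=\mathcal S_0+\mathcal S^\flat+\mathcal S^\sharp+O(1)$, where
\[
\mathcal S^*=\sum_{r\mid c,\ (ad,r)=1}K^*(\gamma)G(\gamma)\Omega(\gamma)W(n)\qquad(*=\flat,\sharp).
\]

\subsection{Bounding $\mathcal S_0$}
Consider first $c=0$, so that $n=ad$. The summand is even in $\gamma$, so we may take $a,d>0$, and then $a+d\geq2\sqrt n$. For $b=b_1+ql$ we have $2/\rho=2iy/(l+b_1/q+iy(a+d))$. With $h=4\pi y\sqrt n$, formula \eqref{eq:lipschitz} gives
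\[
\Big|\sum_{b\equiv b_1\ (\mathrm{mod}\ q)}G(\gamma)\Big|\leq\frac hn\sum_{m\geq1}\frac{(mh)^{\kappa-1}e^{-mh}}{\Gamma(\kappa)}\leq\frac1n\int_0^\infty\min\Big(1,\frac{\kappa(\kappa+1)}{x^2}\Big)dx\ll\frac\kappa n.
\]
By \eqref{eq:Kzero}, the sum of $|K|$ over $b_1$ modulo $q$ is $\lesssim1$. These terms thus contribute $\lesssim\sum_{n\leq2X}\tau(n)/n\lesssim1$.

For the remaining terms of $\mathcal S_0$ we use \eqref{eq:Gbound}, \eqref{eq:Kzero} and the inequality
\[
\sum_{x\neq0}\frac{(x,q)}{n+\lambda^2x^2}\leq\sum_{\ell\mid q}\ell\int_\mr\frac{dx}{n+\lambda^2\ell^2x^2}=\frac{\pi\tau(q)}{\lambda\sqrt n}\qquad(\lambda>0).
\]
If $b=0$ and $c=rx\neq0$, then $n=ad$, and we take $\lambda=rt$. The contribution is
\[
\lesssim\sum_{n\leq2X}\frac{\tau(n)}{qrt\sqrt n}\lesssim\frac{\sqrt X}{Xy}\leq1.
\]
If $a=0$, then $n=-bc$, and $(ad,r)=1$ forces $r=1$, so that $X=q^2$. Separating $d=0$ and taking $\lambda=1$, we get
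\[
\lesssim\sum_{n\leq2X}\tau(n)\Big(\frac1n+\frac1{q\sqrt n}\Big)\lesssim1.
\]
The case $d=0$ is the same with $a$ and $d$ exchanged. Hence $\mathcal S_0\lesssim1$.

\subsection{Bounding $\mathcal S^\flat$}
Put $m_1=ad$ and $m_2=bc$. These are non-zero integers of absolute value at most $4Z^2$, so each pair arises from $\lesssim1$ matrices. By \eqref{eq:Gbound} we have $|G|\leq2/|m_1|$, and so \eqref{eq:Kflat} gives
\[
\mathcal S^\flat\lesssim\sum_{\ell_1,\ell_2\mid q^2}\frac{\ell_1\ell_2}{q^2}\sum_{\substack{0<|m_1|\leq4Z^2\\\ell_1\mid m_1}}\frac{\#\{m_2:\ r\ell_2\mid m_2,\ 1\leq m_1-m_2\leq2X\}}{|m_1|}.
\]
As $r\ell_2$ divides $X$, the numerator equals $2X/(r\ell_2)$. The sum of $1/|m_1|$ is $\lesssim1/\ell_1$. Therefore $\mathcal S^\flat\lesssim X/(q^2r)=1$.

\subsection{Bounding $\mathcal S^\sharp$}
By Proposition \ref{prop:K}, it is enough to bound the sum $\mathcal T$, over the integer matrices in one orthant, of $|abcd|^{-1/2}F(\gamma)$ times a function \eqref{eq:Ksharp}. Apply Mellin inversion in each entry, and move the four contours from the region of absolute convergence to the critical line. No pole is crossed, because the $\psi_j$ are non-principal. This gives
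\[
|\mathcal T|\leq\frac1m\ \sumstar_{\psi\bmod m}\int_{\mr^4}|\widehat F(\mathbf s)|\prod_{j=1}^4\frac{|L(1/2+is_j,\psi_j)|}{\ell_j^{1/2}}\,d\mathbf s.
\]
The product is at most $\sum_j|L(1/2+is_j,\psi_j)|^4$. Insert Lemma \ref{lemma:weight}, and in the $j$-th term integrate out the three variables other than $s_j$. For $j\neq1$ we use $\langle s_j\rangle\leq\langle s_1\rangle\langle s_1\pm s_j\rangle$ to do this. The result is
\[
\mathcal T\lesssim Z^{4\eta}\sum_{j=1}^4\frac1m\ \sumstar_{\psi\bmod m}\int_\mr\frac{|L(1/2+is,\psi_j)|^4}{\langle s\rangle^{1+\eta}}\,ds.
\]
For each $j$, the $\psi_j$ are distinct characters to a single modulus, which is at most $8m$. By (E) with $\eps=\eta/2$, applied on dyadic intervals, the right side is $\ll_\eta Z^{4\eta}q^\eta$. Since $Z$ is a fixed power of $X$ and $\eta$ is arbitrary, $\mathcal S^\sharp\lesssim1$.

We have now shown that $\mathcal S\lesssim1$. By Lemma \ref{lemma:matrices} this proves Proposition \ref{prop:pointwise}, and with it Theorem \ref{thm:main}. \qed

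\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978), 221--243.

\bibitem{BFW} O. Balkanova, D. Frolenkov and H. Wu, \emph{On Weyl's subconvex bound for cube-free Hecke characters: totally real case}, arXiv:2108.12283.

\bibitem{BM} R. W. Bruggeman and Y. Motohashi, \emph{A new approach to the spectral theory of the fourth moment of the Riemann zeta-function}, J. Reine Angew. Math. 579 (2005), 75--114.

\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. 151 (2000), 1175--1216.

\bibitem{Frolenkov} D. Frolenkov, \emph{The cubic moment of automorphic $L$-functions in the weight aspect}, J. Number Theory 207 (2020), 247--281.

\bibitem{GHLN} S. Ganguly, P. Humphries, Y. Lin and R. Nunes, \emph{Strong hybrid subconvexity for twisted selfdual $GL_3$ $L$-functions}, preprint (2024).

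\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996), 157--190.

\bibitem{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{The cubic moment of $L$-functions for specified local component families}, arXiv:2506.14741.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem{Kwan} C.-H. Kwan, \emph{Spectral moment formulae for $GL(3)\times GL(2)$ $L$-functions II: the Eisenstein case}, arXiv:2310.09419.

\bibitem{Montgomery} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

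\bibitem{Motohashi} Y. Motohashi, \emph{An explicit formula for the fourth power mean of the Riemann zeta-function}, Acta Math. 170 (1993), 181--220.

\bibitem{Nelson} P. D. Nelson, \emph{Eisenstein series and the cubic moment for $PGL(2)$}, arXiv:1911.06310.

\bibitem{Petrow} I. Petrow, \emph{A twisted Motohashi formula and Weyl-subconvexity for $L$-functions of weight two cusp forms}, Math. Ann. 363 (2015), 175--216.

\bibitem{PY} I. Petrow and M. P. Young, \emph{A generalized cubic moment and the Petersson formula for newforms}, Math. Ann. 373 (2019), 287--353; arXiv:1608.06854.

\bibitem{PY2} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. 192 (2020), 437--486.

\bibitem{Waldspurger} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981), 375--484.

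\bibitem{Wu} H. Wu, \emph{On Motohashi's formula}, arXiv:2001.09733.

\bibitem{WuXi} H. Wu and P. Xi, \emph{A uniform Weyl bound for $L$-functions of Hilbert modular forms}, arXiv:2302.14652.

\bibitem{Xi} P. Xi, \emph{A double character sum of Conrey--Iwaniec and Petrow--Young}, arXiv:2302.14681.

\bibitem{Zagier} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. 30 (1975), 1--46.

\end{thebibliography}
\end{document}
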